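\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\RCD{\mathbb{RCD}}
\newcommand\RCDlim{\overline{\mathbb{RCD}}}
\newcommand\FPspace{\mathbf{FPSPACE}}
\newcommand\Tame{\mathcal{T}}
\newcommand\ELim{\mathit{ELim}}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{NB}

\title{Space complexity is precision:\\ a short proof with counter machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc and Bournez characterised the functions computable in polynomial space, over the integers and over the reals, by a function algebra whose main operation is solving a numerically stable ordinary differential equation (ODE). We give a short, self-contained proof of their characterisation. One inclusion is Euler's method. For the other, an ODE without parameters follows a counter machine that lists a table of values of the function, and a scalar linear ODE averages the entries near the real argument. The proof needs no discrete ODEs, no encoding of tapes by real numbers, no integer-part function and no appeal to Savitch's theorem.
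\end{abstract}

\section{Introduction}

Continuous-time computations are described by ODEs, and one would like to recognise the classical resources in that description. Polynomial time corresponds to polynomial ODEs whose solutions have polynomial length \cite{BGP17}. A characterisation of polynomial space by polynomial ODEs was given in \cite{BGGP23}. A parallel line of work, in the tradition of implicit complexity, presents complexity classes as function algebras closed under discrete ODEs \cite{BD23,BB23}.

Blanc and Bournez \cite{BB24} joined the two lines and identified space with numerical precision. They consider the least class containing the functions, and closed under the operations, in the list
\[
\RCD=[0,1,\pi_i^k,+,-,\times,\tanh,\cos,\pi,\tfrac x2,\tfrac x3;\ \textit{composition},\ \textit{robust ODE}].
\]
Here the $\pi_i^k$ are the projections, and the last schema is Definition~\ref{def:robust} below. The class $\RCDlim$ has one more operation, $\ELim$. It produces $F$ from $\tilde F$ whenever $\|\tilde F(x,2^n)-F(x)\|\le 2^{-n}$ for all $x$ and all $n\in\N$. If $F$ maps each point of $\N^d$ to less than $1/4$ from a point of $\N^{d'}$, rounding gives a function $\DP(F):\N^d\to\N^{d'}$.

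\begin{theorem}[\cite{BB24}]\label{th:int}
$\DP(\RCD)$ is the class of functions $\N^d\to\N^{d'}$ in $\FPspace$.
\end{theorem}

\begin{theorem}[\cite{BB24}]\label{th:real}
For all $d,d'$, we have $\RCDlim\cap\R^{\N^d\times\R^{d'}}=\FPspace\cap\R^{\N^d\times\R^{d'}}$, where members of $\RCDlim$ are restricted to the indicated domain.
\end{theorem}

The proof in \cite{BB24} encodes tapes as reals in base $4$. It takes from \cite{BB23} a transition function and a library of approximate integer-part, parity, selection and conversion functions. It then rebuilds with continuous ODEs those that were defined by discrete ones, and handles real arguments by a barycentre of several runs. We know of no other proof. Blanc \cite{Bla26} has since removed $\cos$ from the base functions, and Bournez \cite{Bou26} studies polynomial vector fields; we do not address these variants.

Our proof replaces that machinery by three observations.
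\begin{itemize}
\item Running time is free, so we can use counters instead of tapes. A counter moves by at most $1$ per step, so the simulating ODE needs only fixed constants.
\item The machine needs no input: it can list the whole table of the function. Stability of the nonlinear ODE then has to be checked along a single trajectory.
\item A real argument can select its entry through a scalar linear ODE. The result is an average of neighbouring entries, so the argument is never rounded.
\end{itemize}

Several ingredients are classical. Euler's method in polynomial space is due to Ko \cite{Ko83}, and the simulation of tapes by counters to Minsky \cite{Min61} and to Fischer, Meyer and Rosenberg \cite{FMR68}. Iteration with two alternating registers is Branicky's idea \cite{Bra95}, also used in \cite{BB24}. Its analytic form, with error correction by a sine, comes from Gra\c ca, Campagnolo and Buescu \cite{GCB08}. See also \cite{GZ14} for contraction near encoded configurations and \cite{BGP16} for sample-and-hold equations. We prove these ingredients in the form we need. The contribution is the way they are assembled.

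Section~\ref{sec:robust} defines robust ODEs and solves them in polynomial space. Section~\ref{sec:constr} contains the constructions for the converse. The two theorems are deduced in Sections~\ref{sec:int} and~\ref{sec:real}.

\paragraph*{Some basic concepts}
We use the sup norm, and $\ell(x)$ is the binary length of $1+\lceil\|x\|\rceil$. Vector-valued functions are treated coordinatewise. A function $F$ is in $\FPspace$ if a machine with oracle access to dyadic approximations of $x$ computes $F(x)$ within $2^{-n}$ in space $\poly(n+\ell(x))$. Queries, answers and output count towards the space. Such a machine reads and writes only polynomially many digits. Hence $\|F(x)\|\le2^{\poly(\ell(x))}$, and $F$ has a \emph{polynomial modulus}: moving $x$ by at most $2^{-\poly(n+\ell(x))}$ moves $F(x)$ by at most $2^{-n}$. The class $\FPspace$ contains the base functions of $\RCD$ and is closed under composition. See \cite{Ko91} for these standard facts.

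\section{Robust ODEs and their space complexity}\label{sec:robust}

\subsection{The schema}

Given $g,h,u$, suppose that $f$ satisfies, for all $t\ge0$ and all $x\in\R^m$,
\begin{equation}\label{eq:schema}
f(0,x)=g(x),\qquad \partial_t f(t,x)=u\bigl(f(t,x),h(t,x),t,x\bigr).
\end{equation}
To have total functions, we put $f(t,x)=g(x)$ for $t<0$. Our constructions never use these values.

An \emph{$\eta$-solution} at $x$ is a continuous, piecewise $C^1$ function $\tilde f$ on some interval $[0,T]$ such that $\|\tilde f(0)-g(x)\|\le\eta$ and, at each time $t$, the right derivative satisfies
\[
\|\tilde f'(t)-u(\tilde f(t),\tilde h,t,\tilde x)\|\le\eta
\]
for some $\tilde x,\tilde h$ with $\|\tilde x-x\|\le\eta$ and $\|\tilde h-h(t,\tilde x)\|\le\eta$. Given $\Delta>0$, an $\eta$-solution \emph{with restarts} may also jump by at most $\eta$, at instants at least $\Delta/2$ apart.

\begin{definition}[Robust ODE]\label{def:robust}
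Equation \eqref{eq:schema} is \emph{robust} if there are a rational $\Delta>0$ and a polynomial $p$ such that, for all $x$ and $n$, with $\eta=2^{-p(n+\ell(x))}$:
\begin{enumerate}
\item[\rm(R1)] every $\eta$-solution stays within $\eta$ of $f(\cdot,x)$ on $[0,\Delta]$;
\item[\rm(R2)] every $\eta$-solution with restarts stays within $2^{-n}$ of $f(\cdot,x)$ at all times;
\item[\rm(R3)] $\|f(t,x)\|\le2^{p(\ell(t)+\ell(x))}$ for all $t\ge0$.
\end{enumerate}
The schema \emph{robust ODE} then produces $f$ from $g,h,u$.
\end{definition}

\begin{remark}\label{nb:def}
The definition in \cite{BB24} is partly informal, so we explain how it matches ours. Its short-time condition is (R1). Its long-time condition is a procedure: to reach time $t$, reach $t/2$, round, and continue, always at the same working precision. Unfolding this recursion cuts $[0,t]$ into pieces of length between $\Delta/2$ and $\Delta$. It thus produces an $\eta$-solution with restarts, and (R2) says that the result is correct. Condition (R3) says that the integer parts also fit in memory. It is implicit in \cite{BB24}, and a solution that violates it cannot be in $\FPspace$.

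The theorems are insensitive to the details. Our upper bound uses neither (R1) nor restarts, and it allows $\eta=2^{-p(n+\ell(t)+\ell(x))}$. Our constructions satisfy (R1)--(R3) as stated. So the proof covers every schema between these two.
\end{remark}

\subsection{Solving a robust ODE: Euler's method is enough}

\begin{theorem}\label{th:euler}
If $g,h,u\in\FPspace$ and \eqref{eq:schema} is robust, then $f\in\FPspace$.
\end{theorem}

\begin{proof}
Fix $t\ge0$, $x$ and $n$. Polynomial bounds are in $n+\ell(t)+\ell(x)$. Take $\eta=2^{-\poly}$ small enough for (R2) to give accuracy $2^{-n-1}$. By (R3), take $R=2^{\poly}$ with $\|f(s,x)\|\le R-1$ for $s\le t+1$.

Put $U(y,s)=u(y,h(s,x),s,x)$. On the box $\|y\|\le R+1$, $0\le s\le t+2$, this function has a polynomial modulus, and $\|U\|+1\le V$ for some $V=2^{\poly}$. So there is a step $\tau=2^{-\poly}$ such that $\tau V\le2^{-n-1}$, and such that $U$ varies by at most $\eta/2$ between points of the box at distance at most $\tau V$.

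Compute $y_0$ within $\eta$ of $g(x)$, and then
\[
y_{i+1}=y_i+\tau v_i,\qquad \|v_i-U(y_i,i\tau)\|\le\eta/2,
\]
taking the coordinates of $y_0$ and of each $v_i$ to be multiples of $\eta/2$. Suppose that the polygon through the points $(i\tau,y_i)$ is an $\eta$-solution up to time $i\tau\le t+1$. Then $\|y_i\|\le R$ by (R2), so by the choice of $\tau$ it remains an $\eta$-solution for one more step. By induction and (R2), any $i$ with $|i\tau-t|\le\tau$ satisfies $\|y_i-f(t,x)\|\le2^{-n}$. We store only $i$ and $y_i$, which have polynomially many digits, and reuse the space in which $U$ is evaluated.
\end{proof}

\section{From counter machines to continuous ODEs}\label{sec:constr}

\subsection{Preliminary}

Call a function \emph{tame} if, on every box $[-2^X,2^X]^m$ with $X\in\N$, its values and its Lipschitz constant are bounded by $2^{\poly(X)}$. Let $\Tame$ be the class of tame members of $\RCD$. It contains the base functions and is closed under composition. In particular it contains $\sin x=\cos(\frac\pi2-x)$.

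We use two elementary facts. First, if $z'=w(t)(v(t)-z)$ with $w\ge0$, then
\begin{equation}\label{eq:avg}
z(t_1)=e^{-\int_{t_0}^{t_1}w}\,z(t_0)+\int_{t_0}^{t_1}w(s)\,e^{-\int_s^{t_1}w}\,v(s)\,ds .
\end{equation}
Thus $z(t_1)$ is a \emph{weighted average} of $z(t_0)$ and of the values $v(s)$, the latter with density at most $w(s)$.

Second, (R1) holds if the error $e=\tilde f-f$ \emph{points inwards} on $[0,\Delta]$. By this we mean that $\sgn(e_i)\,e_i'<0$ whenever $\|e\|=|e_i|=\eta$. Indeed, $e$ can then never leave the ball of radius $\eta$.

\subsection{Listing a table with a counter machine}

For $c\in\Z^D$, let $\pos(c)\in\{0,1\}^D$ indicate the positive coordinates of $c$. A \emph{counter machine} consists of a point $c_0\in\Z^D$ and a map $\delta:\{0,1\}^D\to\{-1,0,1\}^D$. Its run is
\[
c_{j+1}=\nu(c_j),\qquad\text{where }\nu(c)=c+\delta(\pos(c)).
\]
This covers the usual programs with increments, decrements and tests: give each control state a coordinate, equal to $1$ in that state and to $0$ otherwise.

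\begin{lemma}\label{lem:list}
Let $a:\Z^d\to\Z$ be in $\FPspace$ and let $H\ge1$ be an integer. Some counter machine has coordinates $\kappa\in\Z^d$, $v\in\Z$ and $\varphi\in\{0,\dots,H\}$, initially zero, such that:
\begin{enumerate}
\item whenever $\varphi>0$, we have $v=a(\kappa)$;
\item for each $k\in\Z^d$, we have $\kappa=k$ and $\varphi=H$ at some step $j\le2^{\poly(\ell(k))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a one-tape Turing machine compute $a$ at all integer points of $[-R,R]^d$, for $R=0,1,2,\dots$ in turn. It obtains $a(k)$ within space $S=\poly(\ell(k))$. Since it never repeats a configuration, this takes $2^{O(S)}$ steps.

Store each half of the tape in a counter, as a numeral whose least significant digit is next to the head and whose blanks are zeros. One move is a multiplication and a division with remainder by the size of the alphabet. With a spare counter, it takes $2^{O(S)}$ steps. Whenever a pair $(k,a(k))$ is ready, convert its binary digits to counter values by doubling and adding, and transfer these, with their signs, to $(\kappa,v)$. Then raise the flag $\varphi$ to $H$, lower it to $0$, clear $(\kappa,v)$, and resume. This also takes $2^{O(S)}$ steps.
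\end{proof}

\subsection{Following a counter machine with a continuous ODE}

Fix a counter machine, and put $r=1/16$.

\begin{lemma}\label{lem:step}
There is a globally Lipschitz map $G:\R^D\to\R^D$ in $\Tame$ with $\|G(y)-y\|\le2$ for all $y$, and with the following property. On the closed ball of radius $r$ around any $c\in\Z^D$, the map $G$ is $\frac18$-Lipschitz and is within $r/8$ of $\nu(c)$.
\end{lemma}

\begin{proof}
Let $P$ be the multilinear polynomial map that agrees with $\delta$ on $\{0,1\}^D$. It has integer coefficients and maps $[0,1]^D$ into $[-1,1]^D$. Set $G=\rho+P\circ\sigma$, where $\rho$ and $\sigma$ act on each coordinate by
\[
\rho(s)=s-\tfrac16\sin2\pi s,\qquad \sigma(s)=\tfrac12\bigl(1+\tanh(J(2s-1))\bigr).
\]
The global claims are clear. The function $\rho$ fixes the integers, and within $r$ of an integer we have $|\rho'(s)|=|1-\frac\pi3\cos2\pi s|\le\frac1{16}$. As $J\to\infty$, uniformly on all the balls, $\sigma$ tends to $\pos(c)$ and its derivative tends to $0$. So for a large integer $J$, on each ball, $P\circ\sigma$ is $\frac1{16}$-Lipschitz and within $r/16$ of $\delta(\pos(c))$.
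\end{proof}

\begin{proposition}\label{prop:run}
There is $Y\in\Tame$ with $\|Y(t)-c_{\lfloor t\rfloor}\|\le3$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Put $\omega(t)=2(1+\sin\pi t)^K$. We take $Y=y$, where $y(0)=z(0)=c_0$ and
\begin{equation}\label{eq:run}
y'=\omega(t)\,(G(z)-y),\qquad z'=\omega(t+1)\,(G(y)-z).
\end{equation}
The field is globally Lipschitz in $(y,z)$, uniformly in $t$, so solutions exist for all time. Let $\Gamma$ be a Lipschitz constant of $G$, and let $\varepsilon=\min(10^{-3},1/(8\Gamma))$. Fix an integer $K$ so large that
\[
\exp\Bigl(-\int_0^1\omega\Bigr)\le\varepsilon\qquad\text{and}\qquad\int_1^2\omega\le\varepsilon .
\]
On $[j,j+1]$ with $j$ even, we call $z$ the \emph{held} register and $y$ the \emph{moving} one. For odd $j$ the roles are exchanged. The system is symmetric under this exchange, so we write the estimates for even $j$. A state at time $j$ is \emph{good} if its held register is within $r/2$ of $c_j$ and $\|y-z\|\le3$.

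\smallskip\noindent\emph{Tracking.}
Every solution satisfies
\[
(y-z)'=\omega(t)\bigl[(G(z)-z)-(y-z)\bigr]+\omega(t+1)\bigl[(y-G(y))-(y-z)\bigr].
\]
Both targets have norm at most $2$. By \eqref{eq:avg}, $\|y-z\|$ never exceeds the larger of $2$ and its starting value.

Start from a good state at time $j$. Then $\|G(y)-z\|\le5$, so $z$ moves by at most $5\varepsilon\le r/2$ on $[j,j+1]$ and stays within $r$ of $c_j$. Hence $G(z)$ stays within $r/8$ of $c_{j+1}$. Since $\|y(j)-c_{j+1}\|\le5$, formula \eqref{eq:avg} gives
\[
\|y(j+1)-c_{j+1}\|\le5\varepsilon+r/8\le r/4.
\]
By induction, the solution from $(c_0,c_0)$ is good at each time $j$, with a margin: its held register is within $r/4$ of $c_j$, and $\|y-z\|\le2$. This gives $\|Y(t)-c_{\lfloor t\rfloor}\|\le2+r$. The speed of this solution is bounded, so it is tame and satisfies (R3).

\smallskip\noindent\emph{Contraction.}
Measure a difference of states at an integer time by
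\[
N=\max(2\|\text{held}\|,\|\text{moving}\|).
\]
Take two solutions that are good at time $j$, at distance $N$. Let $S_y$ and $S_z$ be the maxima on $[j,j+1]$ of the distances between their $y$'s and between their $z$'s. Both $z$'s stay in the ball where $G$ is $\frac18$-Lipschitz. So \eqref{eq:avg}, applied to the differences, gives
\[
S_z\le N/2+\varepsilon\Gamma S_y\le N/2+S_y/8,\qquad S_y\le\max(N,S_z/8).
\]
Hence $S_y\le N$ and $S_z\le\frac58N$. At time $j+1$ the $y$'s, which are now held, differ by at most $\varepsilon N+S_z/8\le N/4$. The new distance is therefore at most $\frac58N$.

\smallskip\noindent\emph{Robustness.}
Choose $\Delta$ so small that, on $[0,\Delta]$, both rates in \eqref{eq:run} are at least $3/2$ and $y,z$ stay within $r/2$ of $c_0$. For $\eta\le r/2$ the error points inwards, because $\frac32(\eta/8-\eta)+\eta<0$. This is (R1).

Now take an $\eta$-solution with restarts, and let $N_j$ be its distance from the true solution at time $j$. By Gr\"onwall's inequality, in one unit of time it drifts at most $C\eta$ from the exact solution leaving the same state, for a constant $C\ge1$. So $N_0\le2\eta$, and
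\[
N_{j+1}\le\tfrac58N_j+2C\eta
\]
as long as its state at time $j$ is good. By the margin above, that state is good whenever $N_j\le r/2$. If $6C\eta\le r/2$, induction therefore gives $N_j\le6C\eta$ for all $j$. By Gr\"onwall's inequality again, the error is $O(\eta)$ uniformly in $t$. This is (R2).
\end{proof}

\subsection{Linear ODEs with real parameters}

We now solve linear equations over a bounded time. To make them robust at all times, we compress time and add a damping factor.

\begin{lemma}\label{lem:linear}
Let $\alpha,\beta\in\Tame$ satisfy $\alpha(s,x)\le\poly(\ell(x))$ for $0\le s\le2$, and let
\[
\partial_sz=\alpha(s,x)\,z+\beta(s,x),\qquad z(0,x)=0 .
\]
Then $x\mapsto z(\theta(x),x)$ is in $\Tame$ for some function $\theta$ with values in $[\frac12,1]$.
\end{lemma}

\begin{proof}
We write $Q$ for bounds of the form $2^{\poly(\ell(x))}$, which may change from line to line. For a large integer $C$, put
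\[
\Lambda=C+\|x\|_2^2,\qquad \tau(t,x)=\tanh\Lambda+\tanh(\Lambda(t-1)),\qquad \mu(t)=(1-\tanh(t-1))^{40}.
\]
For $t\ge0$, the function $\tau$ increases from $0$ and stays below $2$. Also $\mu'=-\gamma\mu$, where $\gamma(t)=40(1+\tanh(t-1))\ge8$. So $\zeta(t,x)=\mu(t)\,z(\tau(t,x),x)$ solves
\begin{equation}\label{eq:linear}
\zeta'=(h_1-\gamma)\zeta+h_2,\qquad\zeta(0,x)=0,
\end{equation}
with $h_1=\tau'\alpha(\tau,x)$ and $h_2=\mu\tau'\beta(\tau,x)$. All the coefficients are in $\Tame$. Moreover $\zeta(1,x)=z(\theta,x)$ for $\theta=\tanh\Lambda$. It remains to show that \eqref{eq:linear} is robust and that $\zeta(1,\cdot)$ is tame.

With $v=\Lambda(t-1)$, we have
\[
\tau'=\Lambda\sech^2v,\quad \partial_\Lambda\tau=\sech^2\Lambda+\tfrac v\Lambda\sech^2v,\quad\partial_\Lambda\tau'=(1-2v\tanh v)\sech^2v .
\]
The last two are bounded by an absolute constant. So $h_1$ and $h_2$ are tame in $x$, uniformly in $t\ge0$. For $0\le t\le\frac12$, both $\tau'$ and $\partial_\Lambda\tau'$ are $O(\Lambda e^{-\Lambda})$. There, the values of $h_1,h_2$ and their local Lipschitz constants in $x$ are thus at most $Q\Lambda e^{-\Lambda}$, with $Q$ independent of $C$. Fix $C$ so that this is at most $1$ for all $x$.

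The error $e$ of an $\eta$-solution satisfies
\[
\sgn(e)\,e'\le(\tilde h_1-\gamma)|e|+|\tilde h_1-h_1|\,|\zeta|+|\tilde h_2-h_2|+\eta .
\]
Take $\Delta=\frac12$ and $\eta\le1$. On $[0,\Delta]$ we have $|\zeta|\le1$, $\tilde h_1\le2$ and $|\tilde h_i-h_i|\le2\eta$. At $|e|=\eta$, the right-hand side is at most $-6\eta+5\eta<0$. This is (R1).

For arbitrary $0\le s\le t$, a change of variable gives $\int_s^th_1\le\poly(\ell(x))$, so
\[
\exp\int_s^t(h_1+1-\gamma)\le Q\,e^{-(t-s)}.
\]
Variation of constants gives $|\zeta|\le Q$, which is (R3). We also have $|\tilde h_i-h_i|\le Q\eta$. So for $\eta\le1/Q$ we get $|e|'\le(h_1+1-\gamma)|e|+Q\eta$, and variation of constants gives $|e|\le Q\eta$ at all times. Restarts only add a geometric series of the same order. This is (R2).

Finally, $\zeta(\cdot,x')$ is an $\eta$-solution at $x$ for $\eta=\|x'-x\|$. So the last estimate also shows that $\zeta(1,\cdot)$ is tame.
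\end{proof}

\begin{lemma}\label{lem:big}
For every polynomial $q$, there is $B\in\Tame$ with $B(x)\ge2^{q(\ell(x))}$ for all $x\in\R^m$.
\end{lemma}

\begin{proof}
Put $X=2+\|x\|_2^2$. Lemma~\ref{lem:linear}, with $\alpha=0$ and $\beta=X\tanh(X(1-\tanh Xs))$, shows that $\Tame$ contains
\[
L(x)=\int_0^{\theta X}\tanh\bigl(X(1-\tanh v)\bigr)\,dv .
\]
For $v\ge0$ we have $e^{-2v}\le1-\tanh v\le2e^{-2v}$. So the integrand lies in $[\frac12,1]$ up to $v=\frac12\ln X\le\theta X$, and in $[0,2Xe^{-2v}]$ afterwards. Hence $\frac14\ln X\le L\le\frac12\ln X+1$, and $L=\Theta(\ell(x))$.

For a large integer $k$, the function $\lambda=(kL)^k$ thus satisfies $2q(\ell(x))\le\lambda\le\poly(\ell(x))$. Lemma~\ref{lem:linear} with $\alpha=\beta=\lambda$ produces $e^{\theta\lambda}-1$. Take $B=e^{\theta\lambda}$.
\end{proof}

\subsection{Reading the table at a real argument}

\begin{proposition}\label{prop:read}
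Let $a:\Z^d\to\Z$ be in $\FPspace$. There are $A\in\Tame$ and a constant $C$ such that, for all $\xi\in\R^d$, the value $A(\xi)$ is within $C$ of the smallest interval $I(\xi)$ containing $\{a(k):k\in\Z^d,\ \|k-\xi\|\le C\}$.
\end{proposition}

\begin{proof}
Take the machine of Lemma~\ref{lem:list} with $H=7+16d$, and let $C\ge3+\sqrt H$. Proposition~\ref{prop:run} gives functions $\hat\kappa,\hat v,\hat\varphi\in\Tame$ that are, at time $t$, within $3$ of the values of $\kappa,v,\varphi$ at step $\lfloor t\rfloor$. Define the gate
\[
b(t,\xi)=\hat\varphi(t)-4-\|\hat\kappa(t)-\xi\|_2^2 .
\]
It has two properties.
\begin{enumerate}
\item If $b>-1$, then $\varphi>0$ and $\|\kappa-\xi\|\le3+\sqrt H$. So $\hat v$ is within $3$ of $I(\xi)$.
\item Choose $k\in\Z^d$ with $\|k-\xi\|\le1$, and let $j$ be the step given for $k$ by Lemma~\ref{lem:list}. On $[j,j+1)$ we have $b\ge(H-3)-4-16d=0$.
\end{enumerate}
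By Lemma~\ref{lem:big}, there is $T\in\Tame$ with $T(\xi)\ge2(j+1)$ for all $\xi$. Consider
\[
z'=w\,(\hat v-z),\qquad z(0)=0,\qquad\text{where }w=T\bigl(1+\tanh(Tb)\bigr).
\]
In the variable $s=t/T$, this is an equation of Lemma~\ref{lem:linear} with $\alpha\le0$. So $A(\xi)=z(\theta T)$ is in $\Tame$, and $j+1\le\theta T\le T$.

By \eqref{eq:avg}, $A(\xi)$ is a weighted average of $0$ and of values of $\hat v$. By property 2, $w\ge T$ on an interval of length $1$, so the initial value $0$ has weight at most $e^{-T}$. Where $b\le-1$ we have $w\le2Te^{-2T}$, so these times have total weight at most $2T^2e^{-2T}$. At all other times, property 1 applies.

Counters move by at most $1$ per step. Hence $|\hat v|\le T+3$ on $[0,T]$, and the point $a(k)\in I(\xi)$ satisfies $|a(k)|\le T$. Since the distance to an interval is convex,
\[
\operatorname{dist}(A(\xi),I(\xi))\le3+(2T+3)\bigl(e^{-T}+2T^2e^{-2T}\bigr).
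\]
The right-hand side is bounded by an absolute constant. Take $C$ at least that large.
\end{proof}

\begin{theorem}\label{th:approx}
For every $F:\N^d\times\R^{d'}\to\R$ in $\FPspace$, there are an extension of $F$ to $\R^{d+d'}$, still written $F$, and a function $\tilde F\in\RCD$ such that
\[
|\tilde F(x,2^n)-F(x)|\le2^{-n}\qquad\text{for all }x\in\R^{d+d'}\text{ and }n\in\N .
\]
\end{theorem}

\begin{proof}
Extend $F$ by piecewise linear interpolation:
\[
(s,y)\longmapsto\sum_{k\in\N^d}F(k,y)\prod_{i=1}^d\max(0,1-|s_i-k_i|).
\]
Only a bounded number of terms matter near any point, so the extension is in $\FPspace$.

For $m\ge1$ and $k\in\Z^{d+d'}$, compute $F(k/m)$ within $1/(2m)$, multiply by $m$, and round. This gives an integer $a(m,k)$ within $1$ of $mF(k/m)$. Put $a(m,k)=0$ for $m\le0$. Then $a\in\FPspace$; let $A$ and $C$ be given by Proposition~\ref{prop:read}.

By Lemma~\ref{lem:big}, take $M\in\Tame$ positive with $M=M(x,2^n)\ge2^{q(n+\ell(x))}\ge2C$, where $q$ is a large polynomial. If $(m,k)$ is within $C$ of $(M,Mx)$, then $\|k/m-x\|\le2C(1+\|x\|)/M$, and
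\[
\Bigl|\frac{a(m,k)}M-F(x)\Bigr|\le\frac{1+C\,|F(k/m)|}M+|F(k/m)-F(x)| .
\]
By the size bound and the polynomial modulus of $F$, this is at most $2^{-n-2}$ when $q$ is large enough. We may also assume that $C/M\le2^{-n-2}$. So $A(M,Mx)/M$ is within $2^{-n-1}$ of $F(x)$.

It remains to divide by $M$. Lemma~\ref{lem:linear}, with $\alpha=-M$ and $\beta=A(M,Mx)$, shows that
\[
\tilde F=(1-e^{-\theta M})\,A(M,Mx)/M
\]
is in $\Tame$. The extra error is at most $(|F(x)|+1)e^{-M/2}$, which is below $2^{-n-1}$ for large $q$.
\end{proof}

\section{Proof of Theorem \ref{th:int}}\label{sec:int}

\begin{proof}
$\subseteq$: By Theorem~\ref{th:euler} and induction on the construction of a function, $\RCD\subseteq\FPspace$. To compute $\DP(F)$, compute $F$ within $1/8$ and round.

$\supseteq$: Apply Theorem~\ref{th:approx} to each coordinate of the given function. Then $x\mapsto\tilde F(x,8)$ is in $\RCD$, and is within $1/8$ of that function at every point of $\N^d$.
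\end{proof}

\section{Proof of Theorem \ref{th:real}}\label{sec:real}

\begin{proof}
$\subseteq$: The induction needs one more case, namely $\ELim$. To get $F(x)$ within $2^{-n}$, compute $\tilde F(x,2^{n+1})$ within $2^{-n-1}$. The second argument has $n+2$ digits, so this takes polynomial space.

$\supseteq$: With $\tilde F$ as in Theorem~\ref{th:approx}, the function $\ELim(\tilde F)$ restricts to $F$.
\end{proof}

\section{Conclusion}

Both characterisations of Blanc and Bournez follow from one approximation statement, Theorem~\ref{th:approx}. Its proof also gives a normal form. A real-valued function in $\FPspace$ can be defined with one nonlinear robust ODE, which has no parameters, a fixed number of scalar linear robust ODEs, and a single limit taken at the end. The machine and the real argument meet only in the averaging equation of Proposition~\ref{prop:read}. It would be interesting to know whether this separation also helps with the question, raised in \cite{BB24}, of measuring space by precision directly for polynomial ODEs.

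\end{document}
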